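# Bubbling of $f$-harmonic maps into the sphere is resonant, and generically impossible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang proved that approximate $f$-harmonic maps from a closed surface can bubble only at critical points of the weight $f$. For exact solutions into $S^2$ we prove a second-order condition, valid for arbitrary bubble trees. We deduce that for a generic weight there is no bubbling at all, and that there are only finitely many solutions below each energy level, up to rotation. For arbitrary targets we strengthen the Li–Wang theorem to an inequality with a sharp constant.

## 1. Introduction

Let $(M,g)$ be a closed connected oriented surface and $N\subset\mathbb R^K$ a compact manifold. Let $\mathcal F$ be the space of positive smooth functions on $M$, with the $C^\infty$ topology. For $f\in\mathcal F$ put
$$E_f(u)=\int_M f|\nabla u|^2,\qquad \tau_f(u)=f\tau(u)+\nabla f\cdot\nabla u .$$
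A smooth map is *$f$-harmonic* if $\tau_f(u)=0$. For $N=S^2$ these maps are the equilibria of the inhomogeneous Landau–Lifshitz equation.

### Previous results

Li and Wang [LW1, Theorem 2] proved that if $E_f(u_k)$ is bounded and $\tau_f(u_k)\to0$ in $L^2$, then $\nabla f(p)=0$ at every blow-up point $p$; see also their sequel [LW2]. To my knowledge this has remained the only known restriction on interior blow-up points, even for exact solutions into $S^2$.

For $f\equiv1$, Yin [Y] and Qian–Yin [QY] found obstructions to attaching a single bubble, and Topping [T] proved repulsion estimates between oppositely oriented components. Compactness fails for $f\equiv1$, as meromorphic functions show. Bumpy metric theorems such as Moore's [M] give generic nondegeneracy by varying the target metric, but nondegeneracy alone does not exclude bubbling.

### New results

**Theorem A (generic absence of bubbling).** *For every $(M,g)$ there is a residual set $\mathcal G\subset\mathcal F$ of Morse functions such that each $f\in\mathcal G$ has the following properties.*

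1. *If $f_k\to f$ in $\mathcal F$ and $u_k:M\to S^2$ are $f_k$-harmonic with bounded energy, then a subsequence converges in $C^\infty(M)$.*
2. *Every Jacobi field of $E_f$ along an $f$-harmonic map $u:M\to S^2$ equals $Ku$ for some $K\in\mathfrak{so}(3)$.*
3. *For every $\Lambda$ there are, up to rotations, only finitely many $f$-harmonic maps $M\to S^2$ with $E_f\le\Lambda$.*

Theorem A rests on a second-order location theorem. Given a critical point $p$ of $f$, any conformal coordinate $z$ at $p$, and a smooth map $u$, put
$$A=(\log f)_{z\bar z}(p),\qquad B=(\log f)_{zz}(p),\qquad P=4\,u_z\cdot u_z(p).$$
The dot product is complex bilinear. The point $p$ is nondegenerate if $|A|\ne|B|$, and is a saddle if $|A|<|B|$.

**Theorem B (resonance).** *There are a countable set $\mathcal R\subset[-1,1]$ and a $\sigma$-compact set $\Sigma\subset\mathbb R\times\mathbb C^2$, both universal, such that $\{A:(A,B,P)\in\Sigma\}$ is countable for every $(B,P)$ and the following holds.*

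*Let $f_k\to f$ with $f$ Morse. Let $u_k:M\to S^2$ be $f_k$-harmonic with bounded energy. Suppose that $u_k\to u$ smoothly off a finite set $S\neq\emptyset$, with energy concentrating at each point of $S$. Then:*

*(a) At every $p\in S$, either $P=0$ or $(A,B,P)\in\Sigma$.*

*(b) If $u$ is constant, then some $p\in S$ is a saddle with $A/|B|\in\mathcal R$.*

There is no restriction on the number, degrees, orientations or scales of the bubbles. The sets $\Sigma$ and $\mathcal R$ are defined in Section 6. I do not claim that all their elements are attained.

The next result applies to all targets, and contains the Li–Wang theorem as the case $\nu=0$.

**Theorem C (sharp first-order inequality).** *Let $u_k\in W^{2,2}(M,N)$, and suppose that $|\nabla u_k|^2dV\rightharpoonup\mu$ and $|\tau_f(u_k)|^2dV\rightharpoonup\nu$ as finite measures. Then*
$$|\nabla f(p)|^2\,\mu(\{p\})\le 2\,\nu(\{p\})\qquad\text{for all }p\in M .$$
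*If $N$ admits a nonconstant harmonic sphere, then for every $p$ equality occurs with $\mu(\{p\})>0$ and $\nu(M\setminus\{p\})=0$.*

In particular, for $N=S^2$ every critical point is a blow-up point of some sequence with $\tau_f(u_k)\to0$ in $L^2$. So Theorem A cannot extend to such sequences.

For generic weights we also strengthen [LW1, Theorem 3] to convergence along all times.

**Corollary D.** *Let $f\in\mathcal G$, $a>0$ and $b\in\mathbb R$. Let $u:M\times[T,\infty)\to S^2$ be a smooth solution of $u_t=a\tau_f(u)+b\,u\times\tau_f(u)$. There are an $f$-harmonic map $u_\infty$ and integers $d_p\ge0$ such that, as $t\to\infty$,*
$$f|\nabla u(t)|^2dV\rightharpoonup f|\nabla u_\infty|^2dV+8\pi\sum_{\nabla f(p)=0}d_pf(p)\,\delta_p .$$

The global weak solutions considered in [LW1] are smooth for large times, so they are covered.

To prove Theorem B we rescale at the outermost scale of a bubble cluster and extract a rational function, even when the rescaled maps converge to a constant. This function turns out to be a critical point of one of countably many finite-dimensional analytic problems, with critical value $A$. The Hopf differential is used together with the rotational conservation law, as in [QY]. The splitting into holomorphic and antiholomorphic parts is also central in [T].

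## 2. Preliminaries and proof of Theorem C

We use the following standard facts.

**Small energy** ([SU], [LW1, §2]). There is $\varepsilon_0>0$ such that an $f$-harmonic map with $\int_{D_{2r}}|\nabla u|^2\le\varepsilon_0$ satisfies $r^j\sup_{D_r}|\nabla^ju|\le C_j\|\nabla u\|_{L^2(D_{2r})}$ for $j\geq 1$. The constants are uniform for $r\le1$ and $f$ in a compact subset of $\mathcal F$.

**Regularity** ([ST]). A $W^{1,2}$ map from a surface into $N$ whose weak tension field is in $L^2$ belongs to $W^{2,2}_{\rm loc}$. In particular, weakly $f$-harmonic maps are smooth.

**Bubble decomposition** ([Q], [DT], [Wa]). Suppose $u_k$ has bounded energy and $\tau(u_k)$ is bounded in $L^2$. A subsequence converges in $W^{1,2}_{\rm loc}$, off a finite set, to a map $u$. Near each point of this set there are finitely many nonconstant harmonic spheres $\omega^i$, centres $x_k^i$ tending to the point, and scales $\lambda_k^i\to0$, such that
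$$|\nabla u_k|^2-|\nabla u|^2-\sum_i\Big|\nabla\Big[\omega^i\Big(\frac{\cdot-x^i_k}{\lambda^i_k}\Big)\Big]\Big|^2\to0\quad\text{in }L^1. \tag{1}$$
Harmonic maps $S^2\to S^2$ are rational or antirational, and have energy $8\pi|\deg|$.

In a conformal coordinate with $g=\varrho|dz|^2$, put $\Phi=4f\,u_z\cdot u_z$. Using Euclidean norms in the chart, direct computation gives
$$\partial_{\bar z}\Phi=-f_z|\nabla u|^2+2\varrho\,\tau_f(u)\cdot u_z . \tag{2}$$
If $D$ is the pulled-back connection, the $f$-harmonic map equation reads
$$D_{\bar z}u_z=-\frac{f_{\bar z}u_z+f_zu_{\bar z}}{2f}. \tag{3}$$
For $N=S^2$ it implies the conservation law
$$d(f\,u\times *du)=0. \tag{4}$$
We pass to subsequences without comment.

**Proof of Theorem C.** Choose $z=x_1+ix_2$ centred at $p$, with $\varrho(0)=1$ and $\nabla f(0)=(|\nabla f(p)|,0)$. By (2), both $\Phi_k$ and $\partial_{\bar z}\Phi_k$ are bounded in $L^1$. Hence $\Phi_k$ is bounded in $L^{3/2}_{\rm loc}$, and so converges in $L^1_{\rm loc}$ to the function $\Phi$ of the weak limit $u$. Since $u\in W^{2,2}$, we have $\Phi\in L^2$.

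Let $\chi_r$ be a standard cutoff equal to $1$ on $D_r$ and supported in $D_{2r}$. Then $\int\Phi\,\partial_{\bar z}\chi_r\to0$ as $r\to0$. Testing (2) with $\chi_r$ and taking real parts gives
$$\tfrac12|\nabla f(p)|\,\mu(\{p\})=\lim_{r\to0}\lim_k\int\chi_r\varrho\,\tau_f(u_k)\cdot\partial_1u_k .$$
Now $|\partial_1u_k|^2=\frac12|\nabla u_k|^2+\operatorname{Re}\Phi_k/(2f)$, and $\Phi_k$ does not concentrate. So the right side is at most $(\nu(\{p\})\mu(\{p\})/2)^{1/2}$, which proves the inequality.

For equality, take a harmonic sphere $\omega(z/\lambda)$ on a fixed disc, and join it to the constant $\omega(\infty)$ on a fixed annulus with $C^2$ error $O(\lambda)$. Then $\tau_f(u_\lambda)=\nabla f\cdot\nabla u_\lambda+O(\lambda)$. Since $\omega$ is conformal, letting $\lambda\to0$ gives $\nu=\frac12|\nabla f(p)|^2\mu(\{p\})\delta_p$. ∎

## 3. A doubling estimate

The following variant of the Bochner formula for $\log|\partial u|$ will exclude essential singularities in our limits.

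**Lemma 1.** *Let $u$ be a nonconstant $f$-harmonic map on $M$. For a disc $\mathcal D$ in a fixed relatively compact chart, let $\ell(\mathcal D)$ be the mean of $\log|\nabla u|$ over $\mathcal D$. This mean is finite, and:*

*(i) $|\ell(\mathcal D)-\ell(\mathcal D')|\le C$ if $\mathcal D\subset \mathcal D'$ and the ratio of the radii is at most $4$.*

*(ii) $\log|\nabla u(x)|\le\ell(D_r(x))+C$ if $\int_{D_{2r}(x)}|\nabla u|^2\le\varepsilon_0$.*

*The constant is uniform for bounded energy and $f$ in a compact subset of $\mathcal F$.*

*Proof.* Regard $V=u_z\,dz$ as a section of the Hermitian bundle $T^{*1,0}M\otimes(u^*TN)_{\mathbb C}$. Its curvature is bounded by $C(1+|du|^2)$. Put $V'=D_zV$, $V''=D_{\bar z}V$ and $\sigma=|V|^2+s$, where $s>0$. By (3), $|V''|\le C|V|$. Differentiation gives
$$
\begin{aligned}
\partial_z\partial_{\bar z}\log\sigma={}&2\operatorname{Re}\partial_z\frac{\langle V'',V\rangle}{\sigma}+\frac{\langle[D_{\bar z},D_z]V,V\rangle}{\sigma}\\
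&+\Big(\frac{|V'|^2}{\sigma}-\frac{|\langle V',V\rangle|^2}{\sigma^2}\Big)-\Big(\frac{|V''|^2}{\sigma}-\frac{|\langle V'',V\rangle|^2}{\sigma^2}\Big).
\end{aligned}
$$
The first bracket is nonnegative and the second is bounded. The form $\sigma^{-1}\langle V'',V\rangle d\bar z$ is globally defined and bounded. Hence, uniformly in $s$,
$$H:=\Delta_g\log\sigma-\operatorname{div}\Xi\ge-C(1+|du|^2) \tag{5}$$
for a vector field $\Xi$ with $|\Xi|\le C$. Since $\int_MH=0$, we get $\|H\|_{L^1}\le C$.

Represent $\log\sigma$ using the Green function of $M$. The contribution of $\operatorname{div}\Xi$ is bounded. The means of the Green function over $\mathcal D$ and $\mathcal D'$ differ by a bounded amount, uniformly in its pole. This proves (i) for $\log\sigma$. Let $s\downarrow0$. The mean is finite on some disc, hence on all discs by a chain of comparisons, and (i) follows.

For (ii), use the formula
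$$\frac1{\pi r^2}\int_{D_r}\psi-\psi(0)=\int_{D_r}k\,\Delta\psi,\qquad k=\frac1{2\pi}\Big(\log\frac r{|z|}-\frac12+\frac{|z|^2}{2r^2}\Big)\ge0 .$$
Here $k$ vanishes on $\partial D_r$, $\int k\le Cr^2$ and $\int|\nabla k|\le Cr$. Apply this to $\log\sigma$, using (5) and $|du|^2\le Cr^{-2}$, and let $s\downarrow 0$. ∎

## 4. The outermost scale

Assume the hypotheses of Theorem B and fix $p\in S$. Since $\tau_f(u_k)\to0$ in $L^2$, the point $p$ is critical for $f$. By nondegeneracy, $f_k$ has a critical point $p_k\to p$. Translate the coordinate so that $p_k=0$, and multiply $f_k$ by a constant so that $f_k(0)=1$. Put
$$Q(z)=A|z|^2+\operatorname{Re}(Bz^2),\qquad q(z)=Q_z=A\bar z+Bz .$$
Then $q$ vanishes only at $0$. On a fixed small disc $D_{r_0}$,
$$\partial_zf_k=q(z)+o(1)|z|+O(|z|^2),\qquad |f_k-1|\le C|z|^2. \tag{6}$$

With the bubbles at $p$ from (1), define
$$\delta_k=\max_i(|x_k^i|+\lambda_k^i),\qquad w_k(y)=u_k(\delta_ky),\qquad I_k=\int_{D_{r_0}}|z|^2|\nabla u_k|^2 .$$
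By (1) and the small energy estimate,
$$\limsup_k\Big(\int_{R\delta_k\le|z|\le r}|\nabla u_k|^2+\sup_{R\delta_k\le|z|\le r}|z||\nabla u_k|\Big)\to0\quad\text{as }R\to\infty,\ r\to0. \tag{7}$$
Also
$$|\nabla w_k|^2dA\rightharpoonup\mu=J\,dA+\sum_jm_j\delta_{y_j},\qquad J=|\nabla\omega|^2,\quad m_j\in8\pi\mathbb N .$$
Here $\omega$ is a harmonic sphere, possibly constant, and $w_k\to\omega$ smoothly off the finitely many atoms. By the choice of $\delta_k$, we have $\mu(\mathbb C\setminus\{0\})>0$.

**Lemma 2.** *Locally uniformly off the atoms, $\varphi_k(y):=\Phi_k(\delta_ky)$ converges to*
$$\varphi(y)=P-\frac1\pi\int\frac{q(\zeta)}{y-\zeta}\,d\mu(\zeta). \tag{8}$$

*Proof.* By (2) and the Cauchy–Pompeiu formula,
$$\varphi_k(y)=\frac1{2\pi i}\oint_{|z|=r}\frac{\Phi_k(z)\,dz}{z-\delta_ky}-\frac1\pi\int_{|\zeta|<r/\delta_k}\frac{\delta_k^{-1}(\partial_zf_k)(\delta_k\zeta)}{y-\zeta}|\nabla w_k|^2dA .$$
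The first term tends to $P$ as $k\to\infty$ and then $r\to0$. On $|\zeta|>R>2|y|$ the fraction in the second integral is bounded, so this region is negligible by (7). On the remaining region we pass to the limit using (6). ∎

We have $\partial_{\bar y}\varphi=-q\mu\ne0$, so $\varphi\not\equiv0$. Since $J$ is smooth and $O(|y|^{-4})$,
$$\varphi(\infty)=P,\qquad \varphi(y)=-\frac{\mu(\{a\})\,q(a)}{\pi(y-a)}+O(1)\quad\text{near each }a\in\mathbb C. \tag{9}$$

**Proposition 3.** *There is a nonconstant rational function $h$ with the following properties.*

* **(H1)** *Either $J=0$, or $h(\infty)=0$ and $J=8|h'|^2/(1+|h|^2)^2$.*
* **(H2)** *If $a\in\mathbb C$ is not a pole of $h$, then $\displaystyle\lim_{\rho\to0}\oint_{|y-a|=\rho}\frac{\varphi}{h'}\,dy=0$.*
* **(H3)** *For large $R$,*
$$\int_{|y|>R}|y|^{-2\gamma-2}\big(|h'|^2+|\varphi/h'|^2\big)\,dA<\infty$$
*with $\gamma=3/2$. If $I_k=O(\delta_k^2)$, this also holds with $\gamma=1/2$.*

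*Proof.* **Step 1: three relations.** Put
$$V_k=\partial_yw_k,\qquad V_k^\pm=\tfrac12(V_k\mp i\,w_k\times V_k).$$
These are the components of $V_k$ in the two conjugate null lines of $(T_{w_k}S^2)_{\mathbb C}$. The splitting is parallel, and the normal part of $\partial_{\bar y}V_k^\pm$ is $-(V_k^\pm\cdot\partial_{\bar y}w_k)w_k$. So (3) and (6) give
$$|\partial_{\bar y}V_k^\pm|\le C|\nabla w_k||V_k^\pm|+C\delta_k^2|y||\nabla w_k| . \tag{10}$$
Next, $4\operatorname{Re}(V_k^\pm dy)=dw_k\pm w_k\times*dw_k$. By (4) and (6), on every closed curve,
$$\Big|\operatorname{Re}\oint V_k^\pm dy\Big|\le C\delta_k^2\oint|y|^2|\nabla w_k||dy| . \tag{11}$$
Finally, $\delta_k^2\varphi_k=8f_kV_k^+\cdot V_k^-$. Where $V_k^+\ne0$, the vector $V_k^-$ is a multiple of $\overline{V_k^+}$, so
$$V_k^-=\frac{\delta_k^2\varphi_k\,\overline{V_k^+}}{8f_k|V_k^+|^2}. \tag{12}$$
We will also use that $|\operatorname{Re}(c\,\mathbf n)|=|c||\mathbf n|/\sqrt2$ for a null vector $\mathbf n$ and $c\in\mathbb C$.

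**Step 2: construction of $h$.** We find bounded numbers $\eta_k>0$ such that, locally uniformly off a finite set,
$$V_k^+/\eta_k\to h'\,\mathbf n(h), \tag{13}$$
where $\mathbf n:\mathbb C\to\mathbb C^3\setminus\{0\}$ is smooth and takes null values. We may compose all maps with an element of $O(3)$, since this changes neither $\mu$ nor $\varphi$.

If $\omega$ is nonconstant, we can thus arrange that $\omega=\Pi\circ h$ with $h$ rational and $h(\infty)=0$. Here $\Pi(W)$ is the orientation-preserving inverse stereographic projection. Take $\eta_k=1$ and $\mathbf n=\partial_W\Pi$.

If $\omega$ is constant, let $\log\eta_k$ be the mean of $\log|\nabla w_k|$ over $D_1$. Let $d(y)$ be the minimum of $1$ and the distance from $y$ to the atoms. The discs $D_1$ and $D_{d(y)/4}(y)$ are joined by a chain of at most $C(1+\log(1+|y|)+|\log d(y)|)$ comparisons as in Lemma 1(i). By Lemma 1(ii), on each compact set off the atoms and for large $k$,
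$$|V_k(y)|/\eta_k\le C(1+|y|)^C\,d(y)^{-C}, \tag{14}$$
with $C$ independent of the compact set. Lemma 1(i) also gives $\sup|V_k|\ge c\eta_k$ on a fixed disc away from the atoms. In particular $\eta_k\to0$.

By (10), $|\partial_{\bar y}V_k|=o(1)|V_k|$ locally off the atoms. Hence $V_k/\eta_k$ converges locally uniformly to a nonzero holomorphic function, which is rational by (14). After a reflection, its $+$ component is nonzero. That component equals $H(y)\mathbf n$, with $H$ rational and $\mathbf n$ a constant null vector. Dividing (11) by $\eta_k$ shows that all periods of $H\,dy$ vanish. So $H=h'$ with $h$ rational. This proves (13) and (H1).

In both cases (12) now gives, off a finite set,
$$\frac{\eta_k}{\delta_k^2}V_k^-\to Z:=\frac{\varphi}{h'}\,\frac{\overline{\mathbf n(h)}}{8|\mathbf n(h)|^2}. \tag{15}$$
Evaluating $\delta_k^2|\varphi_k|\le C|V_k|^2$ at a point where $\varphi\neq0$ shows that $\eta_k\ge c\delta_k$.

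**Step 3: proof of (H2).** By (11), $\operatorname{Re}\oint_{|y-a|=\rho}Z\,dy=O(\rho)$. Let $n$ be the vanishing order of $h-h(a)$ at $a$. On the circle, $\varphi/h'=O(\rho^{-n})$ by (9), and $\mathbf n(h)=\mathbf n(h(a))+O(\rho^n)$. Replacing $\mathbf n(h)$ by $\mathbf n(h(a))$ therefore changes the integral by $O(\rho)$. Hence $\oint\varphi/h'\,dy=O(\rho)$.

**Step 4: proof of (H3).** For $G\in C_c^\infty(\mathbb C\setminus\{0\})$ and $\gamma\in\frac12+\mathbb Z$,
$$\int|y|^{-2\gamma-2}|G|^2\le16\int|y|^{-2\gamma}|\partial_{\bar y}G|^2 . \tag{16}$$
Indeed, with $y=e^{t+i\theta}$ we have $2\bar y\partial_{\bar y}=\partial_t+i\partial_\theta$, and the Fourier symbol of $\partial_t+i\partial_\theta+\gamma$ has modulus at least $1/2$.

Put $c_k^+=\eta_k^{-1}$ and $c_k^-=\eta_k\delta_k^{-2}$. Both are $O(\delta_k^{-2})$. Apply (16) to $G=\chi c_k^\pm V_k^\pm$, where $\chi$ is a standard cutoff supported in $R\le|y|\le r/\delta_k$ and equal to $1$ on $2R\le|y|\le r/(2\delta_k)$. Fix $R$ large and $r$ small. The terms on the right are handled as follows.

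* The first term of (10) is absorbed into the left side, by (7).
* The inner cutoff term is bounded, by (13) and (15).
* The second term of (10) contributes at most $C\int|y|^{2-2\gamma}|\nabla w_k|^2$. So does the outer cutoff term, because $\delta_k^{-2}\le C_r|y|^2$ there.

Thus
$$\int|y|^{-2\gamma-2}|\chi c_k^\pm V_k^\pm|^2\le C+C\int_{R\le|y|\le r/\delta_k}|y|^{2-2\gamma}|\nabla w_k|^2 .$$
The last integral is bounded by the energy if $\gamma=3/2$, and by $I_k/\delta_k^2$ if $\gamma=1/2$. Since $|\mathbf n(h)|$ has a positive limit at infinity, Fatou's lemma gives (H3). ∎

## 5. Behaviour at infinity

A *configuration* is a pair $(h,\mu)$, with $h$ a nonconstant rational function and $\mu=J\,dA+\sum m_j\delta_{y_j}$. We require finitely many atoms, $m_j\in8\pi\mathbb N_0$, and $\mu(\mathbb C\setminus\{0\})>0$. The pair must be of one of three types.

* **Type I:** $J=0$ and $h(\infty)=0$.
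* **Type II:** $J=8|h'|^2/(1+|h|^2)^2$ and $h=O(y^{-2})$ at infinity.
* **Type III:** $J=0$ and $h=y+b/y+O(y^{-2})$ at infinity.

For types I and II put $b=0$. Define $\varphi$ by (8). We call the configuration *balanced for $(A,B,P)$* if (H2) holds and, for types I and II, also
$$P=0,\qquad\liminf_{R\to\infty}\oint_{|y|=R}|y\varphi|\,|dy|=0 . \tag{17}$$

When $J=0$ in Proposition 3, the function $\varphi$ is rational with at most simple poles. Then $\varphi/h'$ is regular at the finite poles of $h$, and has no residues elsewhere in $\mathbb C$ by (H2). So
$$\varphi=h'\tilde h'\quad\text{with $\tilde h$ rational and nonconstant.} \tag{18}$$
In this case write $|h'|\asymp|y|^d$ and $|\tilde h'|\asymp|y|^{\tilde d}$ at infinity. Neither of the integers $d,\tilde d$ equals $-1$, and (H3) says that $d,\tilde d<\gamma$.

**Lemma 4.** *If $P\ne0$, there is a configuration balanced for $(A,B,P)$.*

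*Proof.* If $J\ne0$, then $h'=O(y^{-2})$ and $|\varphi/h'|\ge c|y|^2$ near infinity, contradicting (H3). So $J=0$ and (18) holds. We have $d+\tilde d=0$ and $d,\tilde d\le1$, and neither equals $-1$. Hence $d=0$. Replacing $h$ by a suitable $c_1h+c_2$ preserves (H2) and gives type III. ∎

**Lemma 5.** *If $u$ is constant, one can choose $p\in S$ such that $|\nabla u_k|^2=o(I_k)$ locally uniformly on $M\setminus S$.*

*Proof.* Let $\mathcal I_k=\int_Md_k^2|\nabla u_k|^2$, where $d_k$ is the distance to the set of critical points $p_k$ of $f_k$ that approach $S$. By the small energy estimate, $du_k/\sqrt{\mathcal I_k}$ converges smoothly on $M\setminus S$ to an exact form $dv$ with values in the plane $T_uS^2$. It satisfies
$$\operatorname{div}(f\nabla v)=0,\qquad\int\operatorname{dist}(\cdot,S)^2|\nabla v|^2<\infty .$$
By (4), the flux $\oint f*dv$ around each point of $S$ vanishes.

Near such a point, interior estimates give $\nabla v=o(|z|^{-2})$, and so $v=o(|z|^{-1})$. If a test function $\psi$ vanishes at the point, then $\int v\operatorname{div}(f\nabla(\chi_\rho\psi))\to0$ as $\rho\to0$. Thus the distribution $\operatorname{div}(f\nabla v)$ is locally a multiple of the Dirac mass. Its coefficient is the flux, which is zero. Hence $v$ solves the equation on all of $M$, and is constant.

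So $|\nabla u_k|^2=o(\mathcal I_k)$ locally off $S$. It follows that $I_k\ge c\,\mathcal I_k$ at some $p\in S$, along a subsequence. ∎

**Lemma 6.** *Suppose $u$ is constant and $p$ is as in Lemma 5. Then either $A=0$, or there is a configuration balanced for $(A,B,0)$.*

*Proof.* **Case 1: $I_k/\delta_k^2\to\infty$.** Integrate $\partial_{\bar z}(z\Phi_k)$ over $D_r$. By (2), (6) and Lemma 5,
$$\Big|AI_k+B\int_{D_r}z^2|\nabla u_k|^2\Big|\le(Cr+o(1))I_k . \tag{19}$$
Let $\chi$ be the cutoff of Step 4 above, written in the variable $z=e^{t+i\theta}$, and put $G=\chi z^2\partial_zu_k$. The region where $\chi\ne1$ contributes $o(I_k)$ to $I_k$. In $L^2(dt\,d\theta)$ we have $\|G\|^2\le I_k$.

The equation gives $|\partial_{\bar z}\partial_zu_k|\le C(|\nabla u_k|+|z|)|\nabla u_k|$. Given $\epsilon>0$, choose $R$ large and $r<\epsilon$ small. Then (7) yields
$$\|\partial_\theta G\|^2\le\|(\partial_t+i\partial_\theta)G\|^2\le(\epsilon^2+o(1))I_k .$$
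Integrating by parts in $\theta$,
$$\Big|\int\chi^2z^2|\nabla u_k|^2dA\Big|=4\Big|\int e^{2i\theta}|G|^2dt\,d\theta\Big|\le4\|G\|\,\|\partial_\theta G\|\le(4\epsilon+o(1))I_k .$$
With (19) this gives $|A|\le C\epsilon$. Hence $A=0$.

**Case 2: $I_k=O(\delta_k^2)$.** Now $\int|y|^2d\mu<\infty$, and (H3) holds with $\gamma=1/2$.

If $J\neq0$, the finite second moment forces $h=O(y^{-2})$, so the configuration has type II. Since $h'=O(y^{-3})$, (H3) gives $\int_{|y|>R}|y|^3|\varphi|^2dA<\infty$. This implies (17).

If $J=0$, then in (18) we have $d,\tilde d\le0$ and $d+\tilde d\le-1$, and neither equals $-1$. So one of them is at most $-2$. Since $\tilde h$ also satisfies (H2), we may interchange $h$ and $\tilde h$ and assume $d\le-2$. Subtracting a constant from $h$ gives type I.

The form $h\,d\tilde h=(h/h')\varphi\,dy$ has no finite residues. At a pole of $h$ it is regular. At any other point $a$ it differs from $h(a)\,d\tilde h$ by a regular form. Its residue at infinity therefore vanishes, which excludes $(d,\tilde d)=(-2,0)$. Thus $\varphi=O(y^{-3})$, and (17) holds. ∎

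## 6. The finite-dimensional problem and proof of Theorem B

Mark a configuration by distinct points $y_1,\dots,y_l$ that include all atoms and all finite poles and critical points of $h$. Zero masses are allowed. The *discrete data* of a marked configuration are:

* its type, the number $l$, and the masses $m_j$;
* the degrees of the coprime numerator and monic denominator of $h$;
* which $y_j$ are poles, and the local multiplicity of $h$ at each $y_j$.

There are countably many possible data. For fixed data, the coefficients of $h$ and the points $y_j$ range over a real semialgebraic set. Partition each such set into finitely many real-analytic manifolds, called *strata*. On each stratum define
$$\Theta_{B,P}(h,\mu)=\frac{\operatorname{Re}\big(2\pi Pb-B\int y^2\,d\mu\big)}{\int|y|^2\,d\mu}.$$
This function is real analytic. For type II, this follows because $(1+|y|^2)^3J$ is jointly real analytic in the coefficients and in $y\in\mathbb{CP}^1$, while $|y|^2(1+|y|^2)^{-3}$ is integrable. Put
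$$\Sigma=\{(A,B,P):A\text{ is a critical value of }\Theta_{B,P}\text{ on some stratum}\},$$
$$\mathcal R=\{0\}\cup\{A:(A,1,0)\in\Sigma\}.$$

The set $\Sigma$ is $\sigma$-compact, being a countable union of continuous images of closed subsets of manifolds. A real-analytic function has only countably many critical values [SS]. So the slices of $\Sigma$ and the set $\mathcal R$ are countable. Clearly $\mathcal R\subset[-1,1]$.

**Proposition 7.** *If some configuration is balanced for $(A,B,P)$, then $(A,B,P)\in\Sigma$.*

*Proof.* Put
$$F=\int Q\,d\mu-2\pi\operatorname{Re}(Pb)=(A-\Theta_{B,P})\int|y|^2d\mu .$$
Take any smooth curve of marked configurations through the given one, with fixed discrete data. A dot denotes the derivative along the curve at that configuration. We show that $\dot F=0$.

The rational function $X=-\dot h/h'$ is holomorphic off the marked points. Near $y_j$ write $h=c_j+(y-y_j)^{n_j}g_j(y)$, where $g_j(y_j)\neq0$ and $n_j\ne0$, and where $c_j\equiv0$ if $y_j$ is a pole. Differentiating gives
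$$X=-\dot c_j/h'+\dot y_j+O(y-y_j).$$
By (H2) and (9),
$$\lim_{\rho\to0}\oint_{|y-y_j|=\rho}X\varphi\,dy=-2i\,m_jq(y_j)\dot y_j .$$
At infinity, $X=O(y)$ for types I and II, and $X=-\dot b/y+O(y^{-2})$ for type III. By (17) and (9), in all cases $\oint_{|y|=R}X\varphi\,dy\to-2\pi iP\dot b$ along a sequence $R\to\infty$.

Off the marked points, $\partial_{\bar y}(X\varphi)=-qXJ$. Stokes' theorem therefore gives
$$\sum_jm_jq(y_j)\dot y_j+\int qXJ\,dA=\pi P\dot b . \tag{20}$$

For type II, the function $XJ=-8\dot h\,\overline{h'}/(1+|h|^2)^2$ is smooth on $\mathbb C$ and is $O(|y|^{-5})$. Direct differentiation gives $\dot J=-2\operatorname{Re}\partial_y(XJ)$. Hence $\int Q\dot J=2\operatorname{Re}\int qXJ$. So for every type, twice the real part of (20) says that $\dot F=0$.

Apply this first to dilations: $y_j\mapsto ty_j$, with $h\mapsto h(\cdot/t)$ for types I and II, and $h\mapsto t\,h(\cdot/t)$ for type III. These multiply $F$ by $t^2$. Hence $F=0$, that is, $\Theta_{B,P}=A$. Applying it to all curves in the stratum then gives $d\Theta_{B,P}=0$. ∎

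**Proof of Theorem B.** Part (a) follows from Lemma 4 and Proposition 7.

For (b), choose $p$ as in Lemma 5 and rotate the coordinate so that $B\ge0$. By Lemma 6 and Proposition 7, either $A=0$, or $A$ is a critical value of $\Theta_{B,0}=B\,\Theta_{1,0}$. In both cases $|A|\le B$. Nondegeneracy gives $|A|<B$, and then $A/B\in\mathcal R$. ∎

## 7. Generic weights: proof of Theorem A

We follow the usual transversality scheme for bumpy metrics. The control of jets by unique continuation is in the spirit of White [Wh]. The extra difficulty is that only the scalar $f$ varies, and Lemma 8 deals with this.

Consider the following two systems, each with an associated symmetric tensor $T$.

* **(S1)** The map $u$ is $f$-harmonic into $S^n$, with $n\in\{1,2\}$, and $\xi$ is a Jacobi field along it:
$$\operatorname{div}(f\nabla\xi)+f|\nabla u|^2\xi+2f(\nabla u\cdot\nabla\xi)u=0.$$
Here $T$ is the symmetric part of $du\cdot d\xi$.
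* **(S2)** The real functions $\theta,v,\beta$ satisfy
$$\operatorname{div}(f\nabla\theta)=0,\quad\operatorname{div}(f\nabla v)=-f|\nabla\theta|^2v,\quad\operatorname{div}(f\nabla\beta)=-2fv\nabla v\cdot\nabla\theta.$$
Here $T=dv^2-v^2d\theta^2-2\,d\theta\,d\beta$.

**Lemma 8.** *For a residual set of $f$, every local solution of (S1) or (S2) with $\operatorname{tr}T\equiv0$ has $T\equiv0$.*

*Proof.* Put $\psi=\log f$. In a conformal chart, both systems have the form
$$\Delta U+\nabla\psi\cdot\nabla U=\Gamma(U,\nabla U),\qquad T_{ij}=G(U)(\partial_iU,\partial_jU),$$
with $U\in\mathbb R^d$, where $\Gamma$ and the symmetric form $G$ are fixed polynomials.

Suppose $\operatorname{tr}T\equiv0$ but $T(x)\ne0$. After rotating the chart by $0$ or $\pi/4$, we have $T_{11}(x)\ne0$. Differentiate $\operatorname{tr}T=0$ in $x_1$, and eliminate $\partial_1^2U$ using the equation. The result is
$$2T_{11}\,\partial_1\psi=\text{a polynomial in }U,\ \nabla U,\ \partial_2\nabla U,\ \partial_2\psi .$$
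Thus $W=(U,\partial_1U,\partial_2U,\psi)$ solves a fixed system $\partial_1W=\mathcal H(W,\partial_2W)$, with $\mathcal H$ smooth where $T_{11}\ne0$. Consequently the $m$-jet of $\psi$ at $x$ is a fixed smooth function $\Psi$ of the $(3d+1)(m+1)$ components of $\partial_2^jW(x)$, $0\le j\le m$. Fix $m$ so large that
$$(3d+1)(m+1)+2<(m+1)(m+2)/2 .$$

Let $K_1$ be a compact subset of the chart and $K_2$ a compact subset of the domain of $\Psi$. The set of $\psi$ whose $m$-jet at some point of $K_1$ lies in $\Psi(K_2)$ is closed. It also has empty interior. Indeed, add to a given $\psi$ a polynomial of degree at most $m$, cut off away from $K_1$. The polynomials for which the sum lies in the set form a smooth image of $K_1\times K_2$, which is null by the dimension count. Countably many such sets cover all exceptional weights. ∎

Let $\mathcal F_0$ be the residual set of Morse weights satisfying Lemma 8. Call a map into $S^n$ *full* if its differential has rank $n$ somewhere. Call a solution *nondegenerate* if all its Jacobi fields in $S^n$ have the form $Ku$ with $K\in\mathfrak{so}(n+1)$.

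**Lemma 9.** *For a residual set of $f$, every full $f$-harmonic map $u:M\to S^n$, $n\in\{1,2\}$, is nondegenerate. Moreover, at each critical point of $f$ it satisfies $P\ne0$ and $(A,B,P)\notin\Sigma$ in some conformal coordinate.*

*Proof.* Fix $f_0\in\mathcal F_0$, a full solution $u_0$, a critical point $p$ of $f_0$, and a conformal chart at $p$. Choose a small disc $\Omega$, with $p\notin\overline\Omega$, on which $u_0$ has rank $n$. If $n=2$, take $u_0$ injective on $\Omega$.

By rotation invariance, $\tau_f(u)$ lies in
$$H_u=\{\xi\in C^{\alpha}(u^*TS^n):\xi\perp_{L^2}Ku\text{ for all }K\in\mathfrak{so}(n+1)\}.$$
These spaces form a smooth bundle near $u_0$ in $C^{2,\alpha}(M,S^n)$. Let $L$ be the Jacobi operator at $(f_0,u_0)$.

**Step 1: surjectivity.** We claim that
$$(\dot f,\xi)\mapsto\big(L\xi+\tau_{\dot f}(u_0),\ j^1\xi(p)\big),\qquad\dot f\in C_c^\infty(\Omega),\ \xi\in C^{2,\alpha},$$
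maps onto the direct sum of $H_{u_0}$ and the space of $1$-jets at $p$.

The range is closed and has finite codimension. Together with the smooth elements it spans the target. A functional annihilating the range is therefore determined by a distributional section $G$ and a functional $\lambda$ on $1$-jets, with
$$LG=-\lambda\circ j^1_p .$$
So $G$ is a smooth Jacobi field off $p$. Varying $\dot f$ gives $\nabla u_0\cdot\nabla G=0$ on $\Omega$. By Lemma 8, the symmetric part of $du_0\cdot dG$ vanishes there.

For $n=2$, this says that $G\circ u_0^{-1}$ is a Killing field. For $n=1$, write $u_0=e^{i\theta}$ and $G=i\beta u_0$. It then says that the symmetric product $d\theta\,d\beta$ vanishes, so $\beta$ is constant. In both cases $G=Ku_0$ on $\Omega$, and hence on $M\setminus\{p\}$ by unique continuation.

Thus $G-Ku_0$ is supported at $p$. If it were nonzero, $L(G-Ku_0)$ would have order at least $2$, whereas $\lambda\circ j_p^1$ has order at most $1$. So $G=Ku_0$ and $\lambda=0$, and the functional vanishes. This proves the claim.

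**Step 2: finite-dimensional families.** For $f$ near $f_0$, let $p_f$ be its critical point near $p$. Variations $\dot f$ with vanishing $1$-jet at $p$ change $(A,B)$ arbitrarily without moving $p_f$. By Step 1, there is a finite-dimensional space $\mathcal W\subset C^\infty(M)$ such that the $C^1$ map
$$(f,u)\mapsto\big(\tau_f(u),\,A,\,B,\,j^1u(p_f)\big)$$
has surjective differential at $(f_0,u_0)$ when $\dot f$ is restricted to $\mathcal W$. This persists at all solutions in a rotation-invariant neighbourhood $\mathcal N$ of $(f_0,u_0)$.

For any $f_1$, the solutions in $\mathcal N$ with $f\in f_1+\mathcal W$ thus form a smooth manifold $\mathcal M$. The group $SO(n+1)$ acts freely on it, and the quotient has dimension $\dim\mathcal W$. Moreover $(A,B,j^1u(p_f))$ is a submersion on $\mathcal M$.

Call a solution *bad* if it is degenerate, or $P=0$, or $(A,B,P)\in\Sigma$. Degenerate solutions are the critical points of the projection $\mathcal M/SO(n+1)\to f_1+\mathcal W$. The other two conditions define a null set of triples $(A,B,j^1u)$, by Fubini's theorem and the countability of the slices of $\Sigma$. They therefore define an invariant null subset of $\mathcal M$. By Sard's theorem and the equality of dimensions, the weights of bad solutions form a null subset of $f_1+\mathcal W$.

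**Step 3: category.** Shrink $\mathcal N$ to a closed neighbourhood on which $u$ is bounded in $C^{2,\alpha}$. By elliptic estimates, the projection of its solution set to $\mathcal F$ is proper. The bad solutions form an $F_\sigma$ set, since $\Sigma$ is $\sigma$-compact. Their weights thus form a countable union of closed sets, each with empty interior by Step 2.

Repeat this for each critical point of $f_0$. By second countability in the $C^\infty$ topology, countably many of the resulting neighbourhoods cover all pairs $(f_0,u_0)$. ∎

**Lemma 10.** *For a residual set of $f$, every nonconstant $f$-harmonic map into a great circle is nondegenerate as a map into $S^2$.*

*Proof.* Write $u=e^{i\theta}$. In each of the countably many nontrivial homotopy classes, the equation $\operatorname{div}(f\nabla\theta)=0$ determines $d\theta$ uniquely, and $d\theta$ depends smoothly on $f$. Jacobi fields tangent to the circle are rotations. The normal ones form the kernel of
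$$L_fv=\operatorname{div}(f\nabla v)+f|\nabla\theta|^2v.$$
We must show that this kernel is generically spanned by $\cos\theta$ and $\sin\theta$.

Its dimension is upper semicontinuous, hence locally constant on an open dense set of weights. Let $f\in\mathcal F_0$ lie in that set, and let $v\in\ker L_f$. Along any line $f+t\dot f$, the function $v$ extends smoothly to kernel elements. Differentiating the quadratic form gives
$$\int\dot f\,(|\nabla v|^2-v^2|\nabla\theta|^2)-2\int fv^2\nabla\theta\cdot\nabla\dot\theta=0 .$$
Solve $\operatorname{div}(f\nabla\beta+fv^2\nabla\theta)=0$ on $M$. Then $(\theta,v,\beta)$ locally solves (S2). Since $\operatorname{div}(f\nabla\dot\theta+\dot f\nabla\theta)=0$, the identity above becomes $\int\dot f\operatorname{tr}T=0$.

Thus $\operatorname{tr}T=0$, and $T=0$ by Lemma 8. So $dv$ vanishes on $\ker d\theta$. On a small disc where $d\theta\neq0$ we have $v=\phi(\theta)$, and the equation gives $\phi''+\phi=0$. Unique continuation finishes the proof. ∎

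**Proof of Theorem A.** Let $\mathcal G$ consist of the Morse weights that satisfy Lemmas 9 and 10, and for which $A\ne\rho|B|$ at every critical point and for every $\rho\in\mathcal R$. For each $\rho$ the last condition is open and dense among Morse weights. So $\mathcal G$ is residual.

A nonconstant solution into $S^2$ that is not full maps into a great circle. Indeed, on a disc where it has rank one, write $u=c(s)$ with $c$ a unit-speed curve and $ds\ne0$. The component of the equation normal to $c$ says that $c$ is a geodesic. So some linear coordinate of $u$ vanishes on the disc, and it vanishes everywhere by unique continuation.

Hence Lemma 9 applies to every nonconstant solution, with $n=1$ or $n=2$. If a sequence as in (1) blew up, its weak limit would contradict Theorem B(a) if nonconstant, and Theorem B(b) if constant. The small energy estimate now gives (1).

Part (2) follows from Lemmas 9 and 10, and is immediate for constant maps. By (2) and the implicit function theorem, each rotation orbit of solutions is isolated. Together with (1), this gives (3). ∎

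## 8. Proof of Corollary D

Put $\mu_t=f|\nabla u(t)|^2dV$. For $\chi\in C^\infty(M)$,
$$\frac d{dt}\int\chi\,d\mu_t=-2a\int\chi|\tau_f(u)|^2-2\int f(\nabla\chi\cdot\nabla u)\cdot u_t .$$
Taking $\chi=1$ shows that the energy decreases and that $\int_T^\infty\|\tau_f(u)\|_{L^2}^2dt<\infty$. Since $|u_t|^2=(a^2+b^2)|\tau_f(u)|^2$, it follows that
$$\sup_{t\le s\le t+1}\Big|\int\chi\,d(\mu_s-\mu_t)\Big|\to0\qquad\text{as }t\to\infty.$$

Given $t_k\to\infty$, choose $s_k\in[t_k,t_k+1]$ with $\tau_f(u(s_k))\to0$ in $L^2$. Then $\mu_{t_k}$ and $\mu_{s_k}$ have the same subsequential limits. By the bubble decomposition and Theorem C, each limit has the form stated in the corollary.

By Theorem A(3), only finitely many measures of that form have mass at most $\mu_T(M)$. The set of limit points of the continuous, weakly precompact curve $t\mapsto\mu_t$ is connected. It is therefore a single measure. ∎
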